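# Weighted Multicommodity Flow in Trees via Elimination Orderings

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximum integer multicommodity flow in a capacitated tree admits a $\frac12$-approximation when all requests have the same weight [GVY97]. For arbitrary weights the guarantee stood at $\frac14$ [CMS07] for about two decades, and was recently raised to $\frac25$ [Har26]. We give a deterministic combinatorial algorithm that, for arbitrary weights and capacities, recovers at least half the value of the natural LP relaxation. It also produces an integral dual solution. This extends the approximate max-multiflow min-multicut theorem for trees to weighted requests, with the best possible constant.

The algorithm carries the two-phase primal-dual method for inductively $k$-independent graphs [YB12, CQ23] over to a setting with capacities. It applies whenever each request consists of $k$ descending paths in a rooted forest and the requests have a suitable elimination ordering. In this generality it gives a $\frac1k$-approximation, which matches the integrality gap for every $k$. For submodular objectives it attains the ratios that Chekuri and Quanrud obtained without capacities. On trees these are $\frac{1}{3+2\sqrt2}$ for monotone functions and $\frac19$ for non-negative functions.

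## 1 Introduction

Let $T=(V,E)$ be a tree in which each edge $e$ has a positive integer capacity $c_e$. We are given $n$ requests, where request $i$ is a path $P_i$ in $T$ with a weight $w_i\ge 0$. A set of requests is *routable* if each edge $e$ is used by at most $c_e$ of them. The *weighted multicommodity flow problem in trees* asks for a routable set of maximum weight. Its natural relaxation is

$$
\max \sum_{i=1}^n w_ix_i \quad\text{subject to}\quad \sum_{i \text{ uses } e}x_i\le c_e \ \text{ for all } e,\qquad x\in[0,1]^n. \tag{1}
$$

We write $\mathrm{OPT}_{LP}$ for its value. The relaxation is integral when $T$ is a path, and the problem is $b$-matching when $T$ is a star. On general trees it is MAX SNP-hard [GVY97]. A star with three unit-capacity edges, and a unit-weight request for each pair of leaves, shows that the optimum can be as small as $\frac23\mathrm{OPT}_{LP}$.

Garg, Vazirani and Yannakakis [GVY97] gave a $\frac12$-approximation for unit weights. They also proved that the minimum multicut in a tree is at most twice the maximum integer multiflow. Weights have been harder to handle:

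- Cheriyan, Jordán and Ravi [CJR99] rounded half-integral solutions within a factor of $\frac23$.
- Chekuri, Mydlarz and Shepherd [CMS07] obtained the first constant for general instances, $\frac14$, by coloring paths.
- Könemann, Parekh and Pritchard [KPP14] obtained $\frac13$ when every capacity is at least $2$, and $1-O(1/\mu)$ when every capacity is at least $\mu$.
- Harb [Har26] obtained $\frac25$ through a better coloring scheme. This is the best previous bound we know of.

It has remained open whether the factor $\frac12$ holds for arbitrary weights and capacities. We show that it does.

### 1.1 Elimination orderings with capacities

A graph is *inductively $k$-independent* if its vertices can be ordered so that no vertex has more than $k$ pairwise non-adjacent later neighbors [AADK02, YB12]. When all capacities are $1$, the conflict graph of paths in a tree is inductively $2$-independent. With larger capacities, routability is no longer described by a conflict graph, so we place the ordering condition on the paths themselves.

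In a rooted forest, a *leg* is a path with at least one edge that descends from a vertex to one of its descendants. Its first edge is its *top edge*.

**Definition 1.1.** A *$k$-leg instance* consists of a rooted forest with positive integer edge capacities and $n$ requests. Request $i$ is a nonempty set $R_i$ of at most $k$ edge-disjoint legs. A collection of legs is *routable* if each edge $e$ lies on at most $c_e$ of them. A set of requests is routable if the collection of all their legs is.

Legs of different requests are distinct objects even when they are equal as paths. Relaxation (1) applies to $k$-leg instances without change.

**Definition 1.2.** The order $1,\dots,n$ is an *elimination ordering* if each leg $\ell\in R_i$ can be given a set of edges $\tau(\ell)\supseteq \ell$, its *territory*, with the following properties.

- (E0) Every edge of $\tau(\ell)$ lies on a descending path within $\tau(\ell)$ that starts with the top edge of $\ell$.
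- (E1) Every leg of a request $j<i$ is either contained in $\tau(\ell)$ or edge-disjoint from it.
- (E2) Every leg of a request $j>i$ that has an edge in $\tau(\ell)$ contains the top edge of $\ell$.
- (E3) The legs of request $i$ have pairwise disjoint territories.

By (E2), a later request that shares an edge with request $i$ uses one of the at most $k$ top edges of $i$. For unit capacities the definition therefore certifies inductive $k$-independence. Paths in a tree form a $2$-leg instance with an elimination ordering (Lemma 2.3).

*Motivation and related work:* Our starting point is the primal-dual algorithm of Chekuri and Quanrud [CQ23] for inductively $k$-independent graphs. It builds on local-ratio and stack algorithms [BBFNS01, AADK02, YB12] and on the work of Levin and Wajc [LW21]. A forward pass along the ordering gives each vertex a gain, namely its value less a price set by earlier vertices. The optimum is at most $k$ times the total gain, and a backward pass extracts an independent set that pays for all the gains. We keep this outline, and our treatment of submodular objectives follows theirs closely.

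Capacities require a different notion of price. For the intersection of two matroids, Garg, Jordan and Svensson [GJS23] price an element separately in each matroid, and give it the weight "price plus gain" there. We borrow this rule. They show that the usual backward pass then fails, and they extract a solution through matroid kernels instead. Huang and Sellier [HS21] handle $b$-matchings with a system of queues. In a tree, even the routable collections of legs do not form a matroid, so neither extraction applies directly.

We price a leg by the loss it causes in a flow problem over the earlier legs. Splitting a path into two legs to obtain a tractable problem is familiar from tree augmentation [FJ81]. The difficulty in packing is that a solution to the split problem may use just one leg of a request. Our main new step is a backward pass that recomputes the prices given the requests already accepted, and accepts a request only if *every* one of its legs is still profitable. The analysis uses the fact that arcs with a common tail are substitutes in a network flow problem, which goes back to Gale and Politof [GP81]. We prove the form of it that we need.

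### 1.2 Results

Our main result is the following.

**Theorem 1.3.** *There is a deterministic polynomial-time algorithm that, given a capacitated tree and weighted requests, outputs a routable set $\hat S$ with $w(\hat S)\ge\frac12\mathrm{OPT}_{LP}$. The same holds when requests are directed paths and each direction of an edge has its own capacity.*

For directed requests the previous bound we know of is $\frac14$ (see [KPP14]). The algorithm also gives an approximate min-max relation between integral solutions.

**Theorem 1.4.** *If the weights are integers, one can also compute in polynomial time non-negative integers $y_e$ and $z_i$ such that $z_i+\sum_{e\in P_i}y_e\ge w_i$ for every request $i$, and*

$$\sum_e c_ey_e+\sum_i z_i\le 2\,w(\hat S).$$

*The constant $2$ cannot be reduced.*

Take unit weights and more than $2\sum_e c_e$ copies of each request. Then some copy of each request has $z_i=0$, so the support of $y$ is a multicut, and we recover the theorem of [GVY97].

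Both theorems follow from a statement about $k$-leg instances.

**Theorem 1.5.** *Given a weighted $k$-leg instance and an elimination ordering, one can find a routable set of weight at least $\frac1k\mathrm{OPT}_{LP}$ using $O(kn)$ minimum-cost flow computations. For every $k$, the factor $\frac1k$ is best possible relative to $\mathrm{OPT}_{LP}$.*

Next we let the objective be a non-negative submodular function $f$ on sets of requests, with $f(\emptyset)=0$, given by a value oracle. Let $\mathrm{OPT}$ be the maximum of $f$ over routable sets.

**Theorem 1.6.** *Consider a $k$-leg instance with an elimination ordering. If $f$ is monotone, a deterministic algorithm outputs a routable set $\hat S$ with $f(\hat S)\ge \frac{\mathrm{OPT}}{k+1+2\sqrt k}$. In general, a randomized algorithm outputs a routable set with $\mathbb E[f(\hat S)]\ge\frac{\mathrm{OPT}}{2k+1+\sqrt{8k}}$. Each uses $O(n)$ oracle calls and $O(kn)$ minimum-cost flow computations.*

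For trees the two ratios are $\frac1{3+2\sqrt2}$ and $\frac19$. The earlier constant-factor algorithms we know of for this setting are randomized and go through the multilinear relaxation [CVZ14].

**Remark 1.7.** Suppose requests have integer demands, and the largest demand is at most the smallest capacity. Chekuri, Mydlarz and Shepherd [CMS07] show that the integrality gap of this unsplittable problem is at most $11.542$ times the worst gap for unit demands. Theorem 1.3 thus lowers their bound of $48$ to $23.084$.

**Remark 1.8.** We do not determine the exact integrality gap of (1) on trees. The worst ratio of the optimum to $\mathrm{OPT}_{LP}$ now lies between $\frac12$ and $\frac23$.

**Organization:** Section 2 collects background and constructs the orderings for trees. Section 3 defines prices and proves their two basic properties. Section 4 proves Theorems 1.3–1.5, and Section 5 proves Theorem 1.6. Section 6 lists some open problems.

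## 2 Preliminaries

We write $t^+=\max\{t,0\}$, and $A+a$ for $A\cup\{a\}$. For weights $\omega$ we write $\omega(A)=\sum_{a\in A}\omega_a$.

**Legs and circulations.** Let $L$ be a collection of legs with weights $\omega_\ell\ge0$. A *fractional packing* is a vector $\xi\in[0,1]^L$ with $\sum_{\ell\ni e}\xi_\ell\le c_e$ for every edge $e$.

Form a network on the vertices of the forest. Each edge $e$ gives an arc from the child to the parent, with flow bounds $[0,c_e]$. Each leg $\ell$ gives an arc from its highest vertex to its lowest vertex, with flow bounds $[0,1]$ and profit $\omega_\ell$.

Consider the set of vertices below an edge $e$. The only arc leaving it is the arc of $e$, and the arcs entering it are those of the legs that contain $e$. Hence a circulation with flow $\xi_\ell$ on each leg arc has flow $\sum_{\ell\ni e}\xi_\ell$ on the arc of $e$. Conversely, these values always define a circulation. Fractional packings therefore correspond to feasible circulations, and routable collections correspond to integral ones. Standard facts about circulations [Sch03] give the following.

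**Lemma 2.1.** *The maximum weight of a fractional packing is attained by a routable subcollection of $L$, which one minimum-cost flow computation finds. This maximum equals the minimum of $\sum_e c_ey_e+\sum_\ell z_\ell$ over $y,z\ge0$ with $z_\ell+\sum_{e\in\ell}y_e\ge\omega_\ell$ for all $\ell\in L$. If $\omega$ is integral, an integral minimizer can be found in polynomial time.*

**Submodular functions.** Let $f_A(i)=f(A+i)-f(A)$. The function $f$ is *submodular* if $f_A(i)\ge f_B(i)$ whenever $A\subseteq B$ and $i\notin B$. It is *monotone* if all these marginal values are non-negative. For non-monotone functions we use a known sampling bound.

**Lemma 2.2 ([BFNS14]).** *Let $f$ be non-negative and submodular, and let $O$ be a fixed set. If a random set $S$ contains each element with probability at most $q$, then $\mathbb E[f(S\cup O)]\ge(1-q)f(O)$.*

**Orderings for trees.** Root $T$ arbitrarily. The *apex* of a path is its vertex closest to the root.

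**Lemma 2.3.** *Order the requests by non-increasing depth of their apexes. This is an elimination ordering of a $2$-leg instance, both for undirected requests and for directed requests with a capacity in each direction. If undirected requests must also respect positive integer vertex capacities, it is an elimination ordering of a $3$-leg instance.*

*Proof.* Split each path at its apex into at most two legs. Let $\tau(\ell)$ consist of the top edge of $\ell$ and all edges below it. Properties (E0) and (E3) are immediate.

Let $\lambda$ be a leg of another request, with an edge in $\tau(\ell)$. If $\lambda\not\subseteq\tau(\ell)$, then $\lambda$ starts strictly above $\ell$, so its request comes later. This gives (E1). If $\lambda$ avoids the top edge of $\ell$, then it starts strictly below the apex of $\ell$, so its request comes earlier. This gives (E2).

For directed requests, use two copies of the rooted tree, one with the upward capacities and one with the downward capacities. Place each leg in the copy for its direction. The same argument applies.

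For vertex capacities, stretch each vertex $v$ into an edge $e_v$ with the capacity of $v$. The edge $e_v$ lies below the edge from $v$ to its parent and above the edges from $v$ to its children. A path with apex $v$ becomes the one-edge leg $\{e_v\}$ together with at most two branches below $e_v$. The one-edge leg is its own territory, and the branches have territories as before.

The argument above covers pairs of branches, and (E0) and (E3) again hold. A branch that contains $e_v$ has its apex strictly above $v$, so it comes after every request with apex $v$. This gives (E1) for one-edge legs, and (E2) is trivial for them. Finally, a one-edge leg cannot violate (E1) for a branch, and if it lies in the territory of a branch then its apex is deeper. It then comes earlier, so it does not violate (E2) either. ∎

## 3 Pricing Legs via Flows

Fix a $k$-leg instance with an elimination ordering. Let $L_i=R_1\cup\dots\cup R_i$, with $L_0=\emptyset$. The algorithm will give each leg a weight $\omega_\ell\ge0$, and the results of this section hold for any such weights.

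For a collection $B$ of legs disjoint from $L_i$, define

$$\Phi_i(B)=\max\{\omega(X): X\subseteq L_i,\ X\cup B\text{ is routable}\},$$

with $\Phi_i(B)=-\infty$ if $B$ is not routable. The legs of $B$ consume capacity but contribute no weight. Lemma 2.1, applied with the residual capacities, lets us compute $\Phi_i(B)$.

Let $\ell\in R_i$, and let $B$ be a routable collection of legs of requests after $i$. The *price of $\ell$ given $B$* is

$$\pi(\ell\mid B)=\Phi_{i-1}(B)-\Phi_{i-1}(B+\ell)\ \in[0,\infty].$$

It depends only on the weights of legs in $L_{i-1}$. It is infinite exactly when $B+\ell$ is not routable. In particular $\pi(\ell\mid\emptyset)$ is finite, because capacities are positive.

The first property is that the prices of the legs of one request add up.

**Lemma 3.1.** *Let $B$ be a routable collection of legs of requests after $i$. For every $D\subseteq R_i$,*

$$\Phi_{i-1}(B\cup D)=\Phi_{i-1}(B)-\sum_{\ell\in D}\pi(\ell\mid B). \tag{2}$$

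*Consequently,*

$$\Phi_i(B)=\Phi_{i-1}(B)+\sum_{\ell\in R_i}\bigl(\omega_\ell-\pi(\ell\mid B)\bigr)^+. \tag{3}$$

*Proof.* By (E3), we can partition the edges into the territories of the legs of request $i$ and one remaining part. By (E1), every leg of $L_{i-1}$ lies within a single part. So $\Phi_{i-1}(B)$ is a sum of optima of separate packing problems, one for each part, each using the capacities left by $B$.

Adding $\ell\in R_i$ to $B$ changes only the problem in $\tau(\ell)$. It lowers that optimum by $\pi(\ell\mid B)$, where an infinite price means that the problem becomes infeasible. This proves (2).

For (3), note that $\Phi_i(B)=\max_{D\subseteq R_i}\{\omega(D)+\Phi_{i-1}(B\cup D)\}$, and apply (2). ∎

The second property is that committing to later legs cannot lower a price. This is where (E2) is needed.

**Lemma 3.2.** *Let $\ell\in R_i$, and let $B$ be a routable collection of legs of requests after $i$. Then $\pi(\ell\mid B)\ge\pi(\ell\mid\emptyset)$.*

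*Proof.* We may assume that $B+\ell$ is routable. As in the preceding proof, both prices depend only on the packing problem within $\tau(\ell)$. We therefore discard all edges and earlier legs outside $\tau(\ell)$, and replace each leg of $B$ by its part within $\tau(\ell)$, dropping it if that part is empty. By (E0) and (E2), $\ell$ and all remaining legs of $B$ now start at the same vertex $v$.

Write $\Phi$ for $\Phi_{i-1}$ in this smaller instance. We must show that

$$\Phi(\{\ell\})+\Phi(B)\ \ge\ \Phi(\emptyset)+\Phi(B+\ell). \tag{4}$$

Let $X$ attain $\Phi(\emptyset)$, and let $Y$ attain $\Phi(B+\ell)$. In the network of Section 2, let $\varphi$ be the circulation of $X$, and let $\varphi'$ be the circulation of $Y\cup B\cup\{\ell\}$.

The difference $\varphi'-\varphi$ is an integral circulation, possibly with negative entries. It equals $1$ on the arc of $\ell$ and on every arc of $B$. Reversing the arcs on which it is negative gives a non-negative circulation, whose support contains a simple directed cycle through the arc of $\ell$. Let $\chi$ be the signed indicator vector of this cycle, with entry $-1$ on reversed arcs.

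The arcs of $B$ were not reversed, and they all leave $v$. The cycle is simple, so it leaves $v$ only once, and it does so along the arc of $\ell$. Hence $\chi$ vanishes on $B$.

Both $\varphi+\chi$ and $\varphi'-\chi$ are integral circulations. On every arc their values lie between those of $\varphi$ and $\varphi'$, so both are feasible. The first corresponds to a routable collection $X'+\ell$ and the second to a routable collection $Y'\cup B$, where $X',Y'\subseteq L_{i-1}$. The two circulations sum to $\varphi+\varphi'$, so $\omega(X')+\omega(Y')=\omega(X)+\omega(Y)$. This proves (4). ∎

## 4 Primal-Dual Approach for Weighted Requests

### 4.1 The algorithm

The first phase compares each request with the total price of its legs. If the request is worth more, the excess is its *gain*, and the request goes on a stack. Each leg then receives its own price plus the full gain as its weight.

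The second phase pops the stack. It accepts a request if each of its legs is worth more than its price given the legs accepted so far.

> **primal-dual-legs**
>
> 1. Initialize an empty stack $S$.
> 2. For $i=1,\dots,n$:
>    - (a) Set $p_\ell\leftarrow\pi(\ell\mid\emptyset)$ for each $\ell\in R_i$.
>    - (b) Set $g_i\leftarrow(w_i-p(R_i))^+$.
>    - (c) Set $\omega_\ell\leftarrow p_\ell+g_i$ for each $\ell\in R_i$. If $g_i>0$, push $i$ onto $S$.
> 3. Set $\hat S\leftarrow\emptyset$ and $B\leftarrow\emptyset$.
> 4. While $S$ is not empty:
>    - (a) Pop a request $i$.
>    - (b) If $\pi(\ell\mid B)<\omega_\ell$ for every $\ell\in R_i$, add $i$ to $\hat S$ and set $B\leftarrow B\cup R_i$.
> 5. Return $\hat S$.

Requests that are not pushed also have their legs weighted, and those legs belong to $L_i$ in later price computations.

**Remark 4.1.** It is not enough to accept whatever fits in step 4(b), as the following example from [GJS23] shows. Take a star with leaves $a,b,d,t$. The edge to $t$ has capacity $2$, and the other edges have capacity $1$. The requests, in order, are $at,at,bt,dt$, with weights $1,1+\epsilon,2\epsilon,3\epsilon$ for a small $\epsilon>0$.

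All four requests are pushed, and accepting whatever fits yields weight $5\epsilon$. In our algorithm, once $dt$ is accepted the price of the edge to $t$ rises to $1$ for the two middle requests. They are rejected, and the output has weight $1+3\epsilon$.

### 4.2 Analysis

The next two lemmas hold for *any* choice of non-negative gains in step 2(b), which lets us reuse them in Section 5. Let $\Gamma=\sum_{i=1}^n g_i$ be the total gain. We start with the upper bound.

**Lemma 4.2.** *We have $\Phi_n(\emptyset)=\sum_i|R_i|\,g_i\le k\Gamma$. Moreover, every feasible solution $x$ of (1) satisfies $\sum_i x_i\,\omega(R_i)\le k\Gamma$.*

*Proof.* Apply (3) with $B=\emptyset$. Since $\omega_\ell-\pi(\ell\mid\emptyset)=g_i\ge0$ for each $\ell\in R_i$, we get $\Phi_i(\emptyset)=\Phi_{i-1}(\emptyset)+|R_i|g_i$. Summing over $i$ gives the first claim.

Given $x$, set $\xi_\ell=x_i$ for each $\ell\in R_i$. This is a fractional packing of $L_n$ with weight $\sum_ix_i\,\omega(R_i)$. By Lemma 2.1, its weight is at most $\Phi_n(\emptyset)$. ∎

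The key lemma says that the output pays for all the gains.

**Lemma 4.3.** *The set $\hat S$ is routable, and $\sum_{i\in\hat S}\bigl(p(R_i)+g_i\bigr)\ge\Gamma$.*

*Proof.* For $0\le i\le n$, let $B_i$ be the collection of legs of the requests $j\in\hat S$ with $j>i$. Thus $B_n=\emptyset$, and $B_i$ is the value of $B$ when a pushed request $i$ is examined.

We show by downward induction on $i$ that each $B_i$ is routable, and that for $i\ge1$,

$$\Phi_i(B_i)\ \le\ \Phi_{i-1}(B_{i-1})+(|R_i|-1)\,g_i+\mathbf 1[i\in\hat S]\,\bigl(p(R_i)+g_i\bigr). \tag{5}$$

Suppose $B_i$ is routable. By Lemma 3.2, every $\ell\in R_i$ satisfies

$$\bigl(\omega_\ell-\pi(\ell\mid B_i)\bigr)^+\le\omega_\ell-p_\ell=g_i. \tag{6}$$

*Case 1: $i\notin\hat S$.* Here $B_{i-1}=B_i$. At least one leg of $R_i$ makes the left side of (6) zero. If $i$ was pushed, this is a leg that failed the test in step 4(b). If $i$ was not pushed, then $g_i=0$ and any leg will do. So the sum in (3) is at most $(|R_i|-1)g_i$, which gives (5).

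*Case 2: $i\in\hat S$.* Every $\ell\in R_i$ has $\pi(\ell\mid B_i)<\omega_\ell$. These prices are finite, so $B_{i-1}=B_i\cup R_i$ is routable by (2). Combining (3) and (2),

$$\Phi_i(B_i)=\Phi_{i-1}(B_i)-\sum_{\ell\in R_i}\pi(\ell\mid B_i)+\omega(R_i)=\Phi_{i-1}(B_{i-1})+\omega(R_i).$$

Since $\omega(R_i)=p(R_i)+|R_i|g_i$, inequality (5) holds with equality.

This completes the induction. In particular $B_0$, which consists of all legs of $\hat S$, is routable, and $\Phi_0(B_0)=0$. Summing (5) over $i$ and using Lemma 4.2,

$$\sum_i|R_i|\,g_i=\Phi_n(\emptyset)\le\sum_i(|R_i|-1)\,g_i+\sum_{i\in\hat S}\bigl(p(R_i)+g_i\bigr).$$

Rearranging proves the lemma. ∎

*Proof of Theorem 1.5.* By step 2(b), $w_i\le p(R_i)+g_i\le\omega(R_i)$ for every $i$. Lemma 4.2 then gives $\mathrm{OPT}_{LP}\le k\Gamma$. Every $i\in\hat S$ has $g_i>0$, and hence $w_i=p(R_i)+g_i$. Lemma 4.3 then gives $w(\hat S)\ge\Gamma$.

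Each leg is priced at most twice, and a price takes two flow computations. We may scale the weights to be integers. All prices and leg weights are then integers, and they are at most $k\sum_jw_j$, because $p_\ell\le\Phi_{i-1}(\emptyset)\le k\sum_{j<i}w_j$ for $\ell\in R_i$. So the algorithm runs in polynomial time.

For tightness we iterate the standard gap example for job interval selection (see [Spi99]). Take $k$ layers with $N$ unit-weight requests each, ordered by layer. The forest consists of disjoint paths $Q_1,\dots,Q_k$ with unit capacities, each rooted at one end. The path $Q_1$ has one edge. For $b>1$, the path $Q_b$ has one edge reserved for each request in layers $1,\dots,b-1$.

A request in layer $a$ has the leg $Q_a$, together with its reserved edge in $Q_b$ for each $b>a$. Taking each leg as its own territory satisfies (E0)–(E3). Any two requests share an edge, so the optimum is $1$. Each edge is used by at most $N+1$ requests, so $x_i=\frac1{N+1}$ is feasible and $\mathrm{OPT}_{LP}\ge\frac{kN}{N+1}$. This tends to $k$ as $N$ grows. ∎

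### 4.3 Consequences for trees

*Proof of Theorem 1.3.* Combine Lemma 2.3 with Theorem 1.5 for $k=2$. ∎

*Proof of Theorem 1.4.* The leg weights $\omega$ are integers. By Lemma 2.1, we can find non-negative integers $y_e$ and $z_\ell$ with $z_\ell+\sum_{e\in\ell}y_e\ge\omega_\ell$ for every leg, at a total cost of $\Phi_n(\emptyset)\le2\Gamma\le2w(\hat S)$. Set $z_i=\sum_{\ell\in R_i}z_\ell$. The legs of request $i$ partition $P_i$, so

$$z_i+\sum_{e\in P_i}y_e\ge\omega(R_i)\ge w_i.$$

In the three-leaf star of Section 1, a routable set has weight at most $1$. Setting a single variable to $1$ satisfies at most two of the three constraints, so every integral pair $(y,z)$ costs at least $2$. ∎

**Remark 4.4.** Theorem 1.3 also holds when request $i$ may be routed up to $u_i$ times, where $u_i$ is a positive integer given in binary or is infinite. Solve the relaxation with $0\le x_i\le u_i$, and route $\lfloor x_i\rfloor$ copies of each request. The fractional parts are feasible for (1) on the requests with non-integral $x_i$, with the remaining integer capacities. These requests use only edges with positive remaining capacity, so Theorem 1.3 recovers half the weight of the fractional parts.

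**Remark 4.5.** With both vertex and edge capacities, Lemma 2.3 gives a $\frac13$-approximation. We can also partition the requests into groups and limit the number chosen from each group. To do so, add an isolated edge for each group and give each request that edge as one more leg. This raises $k$ by one.

## 5 Submodular Objectives

With Lemmas 4.2 and 4.3 in hand, the argument of [CQ23], which follows [LW21], carries over. We replace the weight of a request by its marginal value with respect to the stack, and require that value to exceed the price by a factor $1+\beta$.

Fix $\beta>0$ and $q\in(0,1]$. Replace step 2(b) with the following.

> 2(b′) Let $m_i=f_S(i)$, where $S$ is the current stack. If $m_i>(1+\beta)\,p(R_i)$, then with probability $q$ set $g_i\leftarrow m_i-p(R_i)$. In all other cases set $g_i\leftarrow0$.

This takes one new oracle call per request. Below, $S$ denotes the stack at the end of the first phase, and $O$ is an optimal routable set.

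**Lemma 5.1.** *In every run of the algorithm, $f(\hat S)\ge\Gamma$ and*

$$f(S\cup O)\le\Bigl(1+\frac1\beta\Bigr)\Gamma+\sum_{i\in O\setminus S}m_i.$$

*Proof.* For $i\in S$ we have $m_i=p(R_i)+g_i$. Since $\hat S\subseteq S$, submodularity gives $f(\hat S)\ge\sum_{i\in\hat S}m_i$. This sum is at least $\Gamma$ by Lemma 4.3.

For $i\in S$ we also have $p(R_i)<m_i/(1+\beta)$, and so $m_i\le(1+1/\beta)g_i$. Hence $f(S)=\sum_{i\in S}m_i\le(1+1/\beta)\Gamma$. Finally, submodularity gives

$$f(S\cup O)\le f(S)+\sum_{i\in O\setminus S}f_S(i)\le f(S)+\sum_{i\in O\setminus S}m_i.\qquad∎$$

### 5.1 Monotone functions

Take $q=1$, so that the algorithm is deterministic. Every $i\notin S$ satisfies $m_i\le(1+\beta)\,p(R_i)=(1+\beta)\,\omega(R_i)$. Lemma 4.2, applied to the indicator vector of $O$, gives $\sum_{i\in O\setminus S}m_i\le(1+\beta)k\Gamma$. By monotonicity and Lemma 5.1,

$$\mathrm{OPT}\le f(S\cup O)\le(1+\beta)\Bigl(k+\frac1\beta\Bigr)f(\hat S).$$

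For $\beta=1/\sqrt k$ the factor is $k+1+2\sqrt k$.

### 5.2 Non-monotone functions

Take $q=\frac1{2+\beta}$, so that $1-q=(1+\beta)q$.

**Lemma 5.2.** *For every request $i$, $\ \mathbb E\bigl[m_i\,\mathbf 1[i\notin S]\bigr]\le(1+\beta)\,\mathbb E[\omega(R_i)]$.*

*Proof.* Condition on the random choices made before request $i$. This fixes $m_i$ and $p(R_i)$.

If $m_i\le(1+\beta)p(R_i)$, then $i\notin S$ and $\omega(R_i)=p(R_i)$, so the inequality holds.

Otherwise the left side equals $(1-q)m_i=(1+\beta)q\,m_i$. With probability $q$ the request is pushed, and then $\omega(R_i)\ge m_i$. Since $\omega(R_i)\ge0$ in any case, the right side is at least $(1+\beta)q\,m_i$. ∎

Each request belongs to $S$ with probability at most $q$. Applying Lemmas 2.2, 5.1, 5.2 and 4.2 in turn,

$$(1-q)\,\mathrm{OPT}\le\mathbb E[f(S\cup O)]\le(1+\beta)\Bigl(k+\frac1\beta\Bigr)\mathbb E[\Gamma].$$

We have $1-q=\frac{1+\beta}{2+\beta}$ and $f(\hat S)\ge\Gamma$, so

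$$\mathrm{OPT}\le(2+\beta)\Bigl(k+\frac1\beta\Bigr)\mathbb E[f(\hat S)].$$

For $\beta=\sqrt{2/k}$ the factor is $2k+1+\sqrt{8k}$. This completes the proof of Theorem 1.6.

## 6 Concluding Remarks and Open Problems

The primal-dual method for elimination orderings keeps its guarantees in the presence of capacities, provided that prices come from a flow problem and are recomputed during the backward pass. On trees, this gives weighted multicommodity flow the same factor $\frac12$ that was known for unit weights. Several questions remain.

- Does every tree instance have a routable set of weight at least $\frac23\mathrm{OPT}_{LP}$? By the tight example in Theorem 1.5, any improvement on $\frac12$ must use more than the existence of a $2$-leg elimination ordering.
- The algorithms of [CMS07, Har26] produce colorings, while ours produces a single routable set. If each edge $e$ is used by at most $tc_e$ requests, can the requests be partitioned into $2t$ routable sets?
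- Can the factor $\frac13$ for vertex capacities be raised to $\frac12$? In our reduction the apex of a path costs an additional leg.
- We solve a new flow problem for each price. Can the prices be maintained in nearly linear total time?

## References

[AADK02] K. Akcoglu, J. Aspnes, B. DasGupta, and M.-Y. Kao. Opportunity cost algorithms for combinatorial auctions. In *Computational Methods in Decision-Making, Economics and Finance*, 2002.

[BBFNS01] A. Bar-Noy, R. Bar-Yehuda, A. Freund, J. Naor, and B. Schieber. A unified approach to approximating resource allocation and scheduling. *Journal of the ACM*, 48(5), 2001.

[BFNS14] N. Buchbinder, M. Feldman, J. Naor, and R. Schwartz. Submodular maximization with cardinality constraints. In *SODA*, 2014.

[CJR99] J. Cheriyan, T. Jordán, and R. Ravi. On 2-coverings and 2-packings of laminar families. In *ESA*, 1999.

[CMS07] C. Chekuri, M. Mydlarz, and F. B. Shepherd. Multicommodity demand flow in a tree and packing integer programs. *ACM Transactions on Algorithms*, 3(3), 2007.

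[CQ23] C. Chekuri and K. Quanrud. Independent sets in elimination graphs with a submodular objective. In *APPROX*, 2023.

[CVZ14] C. Chekuri, J. Vondrák, and R. Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. *SIAM Journal on Computing*, 43(6), 2014.

[FJ81] G. N. Frederickson and J. JáJá. Approximation algorithms for several graph augmentation problems. *SIAM Journal on Computing*, 10(2), 1981.

[GJS23] P. Garg, L. Jordan, and O. Svensson. Semi-streaming algorithms for submodular matroid intersection. *Mathematical Programming*, 2023. arXiv:2102.04348.

[GP81] D. Gale and T. Politof. Substitutes and complements in network flow problems. *Discrete Applied Mathematics*, 3(3), 1981.

[GVY97] N. Garg, V. V. Vazirani, and M. Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. *Algorithmica*, 18(1), 1997.

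[Har26] E. Harb. Improved integrality gap for multicommodity flow on trees. arXiv:2609.07949, 2026.

[HS21] C.-C. Huang and F. Sellier. Semi-streaming algorithms for submodular function maximization under $b$-matching, matroid, and matchoid constraints. arXiv:2107.13071, 2021.

[KPP14] J. Könemann, O. Parekh, and D. Pritchard. Multicommodity flow in trees: packing via covering and iterated relaxation. *Algorithmica*, 68(3), 2014.

[LW21] R. Levin and D. Wajc. Streaming submodular matching meets the primal-dual method. In *SODA*, 2021.

[Sch03] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.

[Spi99] F. C. R. Spieksma. On the approximability of an interval scheduling problem. *Journal of Scheduling*, 2(5), 1999.

[YB12] Y. Ye and A. Borodin. Elimination graphs. *ACM Transactions on Algorithms*, 8(2), 2012.
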